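\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Argmin}{Argmin}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\FF}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
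\newcommand{\ZC}{\mathcal Z}
\newcommand{\YY}{\mathsf Y}
\newcommand{\EE}{\mathsf E}
\newcommand{\PO}{\mathsf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\RP}{\mathbb R_+}
\newcommand{\RPP}{\mathbb R_{++}}
\newcommand{\ud}{\mathrm d}

\begin{document}

\title{\sffamily A Short Proof of the Consistency of Regularized Learning\\
in Feature Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Combettes, Salzo, and Villa on the
weak and strong consistency of empirical risk minimization with a totally
convex regularizer in a Banach feature space. The original argument combines
a representer theorem, a sensitivity theorem, Ekeland's variational principle,
and a concentration inequality for Banach space-valued sums. We replace these
by one averaging estimate, obtained from Jensen's inequality, which bounds the
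risk of the mean of an estimator in terms of its mean empirical risk.
McDiarmid's inequality and a midpoint argument then yield every case of the
theorem, under slightly weaker hypotheses. No subgradient appears in the proof.
\end{abstract}

\section{Introduction}

In supervised learning one observes independent pairs
$(X_i,Y_i)_{1\leq i\leq n}$ with an unknown law $P$ on $\XC\times\YC$, and one
looks in a constraint set $\C$ for a function with nearly minimal \emph{risk}
\begin{equation}
\label{e:risk}
R(f)=\int_{\XC\times\YC}\ell\big(x,y,f(x)\big)\,P(\ud(x,y)).
\end{equation}
Suppose that the candidate functions are parametrized by a linear operator $A$
on a Banach space $\FF$ of features. Given a regularizer $G$ and a vanishing
sequence $(\lambda_n)$ of weights, one takes for $u_n$ an approximate solution
to
\begin{equation}
\label{e:scheme}
\underset{u\in\FF}{\text{minimize}}\;\;
\frac1n\sum_{i=1}^n\ell\big(X_i,Y_i,(Au)(X_i)\big)+\lambda_nG(u).
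\end{equation}
The scheme is \emph{weakly consistent} if $R(Au_n)\to\inf R(\C)$ in
probability, and \emph{strongly consistent} if the convergence is almost sure.

Combettes, Salzo, and Villa \cite[Theorem~4.4]{CSV} established both properties
for nonsmooth convex losses, Banach space-valued functions, and extended-valued
totally convex regularizers. (We use the numbering of the arXiv version.) Their
proof extends the Hilbertian method of \cite{DeVito,SC}. They subdifferentiate
the risk as an integral functional to represent the minimizer of the
regularized risk \cite[Theorem~3.19]{CSV}, and estimate its sensitivity to $P$
\cite[Theorem~3.25]{CSV}. They pass from approximate minimizers to approximate
critical points by Ekeland's principle, and apply a vector-valued Hoeffding
inequality \cite[Theorem~A.17]{CSV}. The different cases of the theorem are
then derived in \cite[Propositions~4.16 and 4.18--4.20]{CSV}.

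The purpose of this paper is to prove the same theorem without this apparatus.
Denote by $H_n$ the objective in \eqref{e:scheme} and by $H$ its expectation,
and let $\FF^*$ have Rademacher type $q^*$ with constant $T$. Take a convex
subset of $\dom G$ of radius $t$ on which the losses are $L$-Lipschitz. We show
that \emph{every} estimator $w$ taking finitely many values in this set
satisfies
\begin{equation}
\label{e:idea}
H(\EE w)\leq\EE H_n(w)+\frac{4TLt}{n^{1/q}}.
\end{equation}
Hence, on such a set, the empirical optimal value cannot fall much below the
true one. On the other hand, if $u_n$ were far from an approximate minimizer
$v$ of $H$, total convexity would produce a point close to $v$ at which $H_n$
is markedly smaller than $H_n(v)$. These two facts are incompatible, and
consistency follows.

Several ingredients have antecedents. Guigues, Juditsky, and Nemirovski
\cite{GJN} showed that the optimal value of a convex stochastic program can be
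estimated at an essentially dimension-free rate, even when its solutions
cannot. The Helly theorem of Ivanov \cite{Ivanov} is a geometric statement of
the same kind, under the same type hypothesis as ours. These works, as well as
\cite{CSV} and \cite{CLY}, rest on first-order optimality conditions at an
exact minimizer. Working at the mean $\EE w$ makes such conditions unnecessary.
The conditional means in our proof of \eqref{e:idea} are those of H\'ajek's
projection \cite{Hajek}, and in a Hilbert space our estimate of them amounts to
Bessel's inequality. Estimators are also centered at their mean in
\cite{LLNT}, under stability and martingale type assumptions, and concentration
is applied to the empirical optimal value in \cite{NN}. The use of convexity to
confine an estimator to a small ball is classical \cite{HP,Geer}. We are not
aware of an earlier occurrence of \eqref{e:idea}. The stability method of
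\cite{BE,SSSS,VMR} offers another short route to weak consistency; it is
compared with ours in Remark~\ref{r:stab}.

Our contributions can be summarized as follows.
\begin{itemize}
\item We prove \eqref{e:idea} by elementary means.
\item We derive from it a single localization statement that gives all four
parts of \cite[Theorem~4.4]{CSV}, in both their weak and strong forms. No
result of \cite{CSV} is invoked. Apart from textbook facts, the only outside
tool is McDiarmid's scalar inequality.
\item We remove a boundedness assumption on the loss and weaken the logarithmic
condition for strong consistency (Remarks~\ref{r:compare} and \ref{r:more}).
\end{itemize}

Section~\ref{s:notation} fixes the notation. The averaging and localization
estimates are obtained in Section~\ref{s:tools}, and the consistency theorem is
stated and proved in Section~\ref{s:main}. Three elementary lemmas on convex
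functions are proved in the Appendix.

\section{Notation and basic facts}
\label{s:notation}

Throughout, $\RP=[0,+\infty[$, $\RPP=\left]0,+\infty\right[$, and $\FF$ is a
separable real Banach space, in which $B(\rho)$ is the closed ball with center
$0$ and radius $\rho$. Given $\delta\in\RP$, a \emph{$\delta$-minimizer} of a
function $H$ on $\FF$ is a point $v$ such that $H(v)\leq\inf H(\FF)+\delta$.

\medskip\noindent\textbf{Geometry of Banach spaces}

\noindent
Let $q\in[2,+\infty[$, set $q^*=q/(q-1)$, and let $(r_i)$ be independent uniform
signs. The dual $\FF^*$ has \emph{Rademacher type $q^*$} with constant $T$ if,
for every finite family $(u_i^*)$ in $\FF^*$,
\begin{equation}
\EE\Big\lVert\sum_ir_iu_i^*\Big\rVert\leq
T\Big(\sum_i\norm{u_i^*}^{q^*}\Big)^{1/q^*}.
\end{equation}
The versions of this definition with a higher moment on the left imply the
present one. Let $(\xi_i)_{1\leq i\leq n}$ be independent random vectors with
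finitely many values in the unit ball of $\FF^*$, and let
$(\xi_i')_{1\leq i\leq n}$ be an independent copy. The usual symmetrization
\cite{LT} gives
\begin{equation}
\label{e:sym}
\EE\Big\lVert\sum_{i=1}^n(\xi_i-\EE\xi_i)\Big\rVert
\leq\EE\Big\lVert\sum_{i=1}^n(\xi_i-\xi_i')\Big\rVert
=\EE\Big\lVert\sum_{i=1}^nr_i(\xi_i-\xi_i')\Big\rVert\leq2Tn^{1/q^*}.
\end{equation}

\medskip\noindent\textbf{Totally convex functions}

\noindent
Let $G\colon\FF\to[0,+\infty]$ be proper and convex, and write $G'(u;\cdot)$
for its one-sided directional derivative at $u\in\dom G$. For $\rho$ and $t$ in
$\RP$, the \emph{modulus of total convexity} of $G$ on $B(\rho)$ is
\begin{equation}
\label{e:psi}
\psi_\rho(t)=\inf\big\{G(v)-G(u)-G'(u;v-u)\;\big|\;
u\in B(\rho)\cap\dom G,\;v\in\dom G,\;\norm{v-u}=t\big\},
\end{equation}
with $\inf\varnothing=+\infty$. The function $G$ is \emph{totally convex on
bounded sets} if $\psi_\rho(t)>0$ for all $\rho\in\RP$ and $t\in\RPP$. Given
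$\phi\colon\RP\to[0,+\infty]$ with $\phi(0)=0$, we put $\widehat\phi(0)=0$,
$\widehat\phi(t)=\phi(t)/t$ for $t>0$, and
$\phi^\natural(s)=\sup\{t\in\RP\mid\phi(t)\leq s\}$ for $s\in\RP$. Thus
$\phi^\natural$ is increasing and
\begin{equation}
\label{e:nat}
\phi(t)\leq s\quad\Rightarrow\quad t\leq\phi^\natural(s).
\end{equation}

\medskip\noindent\textbf{Probability}

\noindent
Random variables are defined on a probability space $(\Omega,\mathfrak S,\PO)$.
Since the estimators need not be measurable, convergence in probability is
understood with respect to the outer probability $\PO^*$, and $\PO^*$-almost
sure (a.s.) convergence means convergence outside a null event. We use
\emph{McDiarmid's inequality} \cite{McD} in the following form. If $\Delta$ is
a real measurable function of $n$ independent random variables, and if
modifying one of its arguments changes it by at most $d\in\RPP$, then
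\begin{equation}
\label{e:mcd}
(\forall s\in\RPP)\quad
\PO[\Delta>\EE\Delta+s]\leq\exp\big(-2s^2/(nd^2)\big).
\end{equation}

\section{Empirical minimization in Banach spaces}
\label{s:tools}

The results of this section require only the following setting.

\begin{assumption}
\label{a:1}
$\FF^*$ has Rademacher type $q^*$ with constant $T$, where $q\in[2,+\infty[$.
The random variables $(\zeta_i)_{i\geq1}$ are independent, with common law $P$
on a measurable space $\ZC$. For every $z\in\ZC$, $\varphi_z\colon\FF\to\RP$ is
convex and, for every $u\in\FF$, $z\mapsto\varphi_z(u)$ is $P$-integrable. We
set
\begin{equation}
F(u)=\int_\ZC\varphi_z(u)\,P(\ud z)\quad\text{and}\quad
F_n(u)=\frac1n\sum_{i=1}^n\varphi_{\zeta_i}(u).
\end{equation}
\end{assumption}

\subsection{An averaging estimate}

\begin{proposition}[Averaging]
\label{p:avg}
Suppose that Assumption~\ref{a:1} holds. Let $K\subset\FF$ be convex, let
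$v\in K$, and let $(t,L)\in\RPP^2$ be such that $K\subset v+B(t)$ and every
$\varphi_z$ is $L$-Lipschitz on $K$. Let $g\colon K\to\RP$ be convex, let
$n\geq1$, and set $H=F+g$ and $H_n=F_n+g$. Then the following hold:
\begin{enumerate}
\item\label{p:avgi}
Let $w$ be a measurable function of $(\zeta_1,\ldots,\zeta_n)$ with finitely
many values, all in $K$. Then $H(\EE w)\leq\EE H_n(w)+4TLt/n^{1/q}$.
\item\label{p:avgii}
$\Delta=H_n(v)-\inf H_n(K)$ is a real random variable and, for every
$s\in\RPP$,
\begin{equation}
\label{e:tail}
\PO\Big[\Delta>H(v)-\inf H(K)+\frac{4TLt}{n^{1/q}}+s\Big]
\leq\exp\Big(-\frac{ns^2}{2L^2t^2}\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{p:avgi}:
Let $a_1,\ldots,a_k$ be the values of $w$, and put
$\pi_{ij}=\PO[w=a_j\mid\zeta_i]$. The points $\bar w=\EE w$ and
$w_i=\EE(w\mid\zeta_i)=\sum_j\pi_{ij}a_j$ lie in $K$. By convexity and
Lipschitz continuity,
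\[
\EE\big(\varphi_{\zeta_i}(w)\mid\zeta_i\big)
=\sum_{j=1}^k\pi_{ij}\varphi_{\zeta_i}(a_j)
\geq\varphi_{\zeta_i}(w_i)
\geq\varphi_{\zeta_i}(\bar w)-L\norm{w_i-\bar w}.
\]
Take expectations, average over $i$, and add the inequality
$\EE g(w)\geq g(\bar w)$. This gives
\begin{equation}
\label{e:jensen}
\EE H_n(w)\geq H(\bar w)-\frac Ln\sum_{i=1}^n\EE\norm{w_i-\bar w}.
\end{equation}
The unit sphere of $V=\operatorname{span}\{a_1,\ldots,a_k\}$ has a finite
$1/2$-net. Norming functionals of the points of this net form a finite subset
$N$ of the unit ball of $\FF^*$ such that
$\max_{u^*\in N}\pair u{u^*}\geq\norm u/2$ for every $u\in V$ (take $N=\{0\}$
if $V=\{0\}$). Order $N$, and let $\xi_i$ be its first element that satisfies
$\pair{w_i-\bar w}{\xi_i}\geq\norm{w_i-\bar w}/2$. Then $\xi_i$ is a measurable
function of $\zeta_i$ alone. Therefore the vectors $(\xi_i)_{1\leq i\leq n}$
are independent and
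\[
\tfrac12\EE\norm{w_i-\bar w}\leq\EE\pair{w_i-\bar w}{\xi_i}
=\EE\pair{w-\bar w}{\xi_i}=\EE\pair{w-v}{\xi_i-\EE\xi_i}.
\]
Summing over $i$, and using $\norm{w-v}\leq t$ and \eqref{e:sym}, we obtain
$\sum_{i=1}^n\EE\norm{w_i-\bar w}\leq4Ttn^{1/q^*}$. The claim now follows from
\eqref{e:jensen}.

\ref{p:avgii}:
Note that $0\leq\Delta\leq Lt+g(v)$. Since $\FF\times\RR$ is a separable metric
space, there is a sequence $(a_j)_{j\geq1}$ in $K$ such that the points
$(a_j,g(a_j))$ are dense in the graph of $g$. As $F_n$ is continuous on $K$,
the random variables $\Delta_k=H_n(v)-\min_{j\leq k}H_n(a_j)$ increase to
$\Delta$. It is thus enough to prove \eqref{e:tail} for each $\Delta_k$. Let
$w$ be the first of the points $a_1,\ldots,a_k$ at which the minimum is
attained. Then \ref{p:avgi} yields
\[
\EE\Delta_k=H(v)-\EE H_n(w)\leq H(v)-\inf H(K)+4TLt/n^{1/q}.
\]
Moreover, $\abs{\varphi_z(v)-\varphi_z(a_j)}\leq Lt$ for all $z$ and $j$, so
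that modifying one $\zeta_i$ changes $\Delta_k$ by at most $2Lt/n$. We conclude
by \eqref{e:mcd}.
\end{proof}

\subsection{Localization of approximate minimizers}

\begin{proposition}[Localization]
\label{p:loc}
Suppose that Assumption~\ref{a:1} holds, let $G\colon\FF\to[0,+\infty]$ be
proper and convex, and let $\theta\in\RPP$. For every sufficiently large $n$,
let $(\lambda_n,\rho_n,t_n)\in\RPP^3$ be such that every $\varphi_z$ is
$(\theta/t_n)$-Lipschitz on $B(\rho_n)$, let $v_n\in B(\rho_n)$ be a
$\delta_n$-minimizer of $F+\lambda_nG$, and let $u_n\colon\Omega\to\FF$ be, at
every point of $\Omega$, a $\gamma_n$-minimizer of $F_n+\lambda_nG$. Set
$\kappa_n=\lambda_n\psi_{\rho_n}(t_n)$ and suppose that
\begin{equation}
\label{e:small}
\delta_n+\gamma_n+n^{-1/q}=o(\kappa_n).
\end{equation}
Then, for $n$ large, there is an event $E_n$ with
$\PO(E_n)\leq\exp(-n\kappa_n^2/(8\theta^2))$ outside of which
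\begin{equation}
\label{e:loc}
\big(\,\norm{u_n}\leq\rho_n\quad\text{or}\quad\norm{v_n}+2t_n\leq\rho_n\,\big)
\quad\Rightarrow\quad\norm{u_n-v_n}<2t_n.
\end{equation}
In particular, $\PO(E_n)\to0$. If $n^{1/q}\kappa_n/\log n\to+\infty$, then
almost surely only finitely many of the events $E_n$ occur.
\end{proposition}

\begin{proof}
Set $H_n=F_n+\lambda_nG$, $K_n=B(\rho_n)\cap(v_n+B(t_n))\cap\dom G$, and
\[
E_n=\big[H_n(v_n)-\inf H_n(K_n)\geq\kappa_n-\gamma_n\big].
\]
If $\kappa_n=+\infty$, this event is empty. Otherwise, for $n$ large,
\eqref{e:small} gives
$\kappa_n-\gamma_n>\delta_n+4T\theta n^{-1/q}+\kappa_n/2$, and the bound on
$\PO(E_n)$ is Proposition~\ref{p:avg}\ref{p:avgii} with $g=\lambda_nG$,
$Lt=\theta$, and $s=\kappa_n/2$.

Now consider a point of $\Omega$ at which \eqref{e:loc} fails, and let $u$ be
the point of the segment $[v_n,u_n]$ such that $\norm{u-v_n}=2t_n$. Under
either alternative in \eqref{e:loc}, $u\in B(\rho_n)$. By convexity,
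\[
H_n(u)\leq\max\{H_n(v_n),H_n(u_n)\}\leq H_n(v_n)+\gamma_n.
\]
Hence $u\in\dom G$, and $m=(u+v_n)/2$ lies in $K_n$. The convexity of $F_n$ and
Lemma~\ref{l:tot}\ref{l:toti} yield
\[
2H_n(m)+2\kappa_n\leq H_n(u)+H_n(v_n)\leq2H_n(v_n)+\gamma_n,
\]
so that $E_n$ occurs. Finally, since $q\geq2$, we have
$n\kappa_n^2\geq(n^{1/q}\kappa_n)^2$. The last two assertions therefore follow
from \eqref{e:small} and the Borel--Cantelli lemma.
\end{proof}

\section{Learning via regularization}
\label{s:main}

\subsection{The consistency theorem}

The next assumption gathers the standing hypotheses of
\cite[Theorem~4.4]{CSV}, less a few that will not be needed. For instance,
universality is required here only for the marginal of $P$.

\begin{assumption}\
\label{a:2}
\begin{enumerate}
\item
$(X_i,Y_i)_{i\geq1}$ are independent random variables with law $P$ on
$\XC\times\YC$, and $P_\XC$ is the marginal of $P$ on $\XC$. Further,
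$(\YY,\abs\cdot)$ is a separable reflexive real Banach space, $\mathcal M$ is
the set of measurable functions from $\XC$ to $\YY$, $p\in[1,+\infty]$, and
$L^p=L^p(\XC,P_\XC;\YY)$.
\item\label{a:loss}
$\ell\colon\XC\times\YC\times\YY\to\RP$ is measurable, and $R$ is defined on
$\mathcal M$ by \eqref{e:risk}. The functions $\ell(x,y,\cdot)$ are convex and,
for every $\rho\in\RP$, they have a common Lipschitz constant
$\Lip(\ell;\rho)\in\RPP$ on the ball $\{\abs{\mathsf w}\leq\rho\}$. If
$p<+\infty$, there exist $b\in L^1(P)$ and $c\in\RP$ such that
$\ell(x,y,\mathsf w)\leq b(x,y)+c\abs{\mathsf w}^p$ everywhere. If
$p=+\infty$, then for every $\rho\in\RPP$ the functions
$(\ell(\cdot,\cdot,\mathsf w))_{\abs{\mathsf w}\leq\rho}$ have a common
$P$-integrable majorant.
\item
$\FF$ is a separable reflexive real Banach space, $q\in[2,+\infty[$, and
$\FF^*$ has Rademacher type $q^*$.
\item\label{a:A}
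$A\colon\FF\to\mathcal M$ is linear and has a feature map
$\Phi\colon\XC\to\mathcal L(\YY^*,\FF^*)$, that is, $(Au)(x)=\Phi(x)^*u$.
Moreover, $\varsigma=\norm\Phi_\infty<+\infty$, the essential supremum being
taken with respect to $P_\XC$.
\item
$G\colon\FF\to[0,+\infty]$ is convex, lower semicontinuous, and totally convex
on bounded sets, and $G(0)=0$.
\item\label{a:adm}
$\C\subset\mathcal M$ is nonempty, convex, and \emph{$p$-admissible}: either
$\C\subset L^p$, or $\C\cap L^p\neq\varnothing$ and
$\C=\{f\in\mathcal M\mid(\forall x\in\XC)\;f(x)\in\mathsf C(x)\}$ for some
closed convex sets $\mathsf C(x)\subset\YY$.
\item\label{a:univ}
$\ran A$ is \emph{$p$-universal relative to $\C$}: if $p<+\infty$, then
$\C\cap\ran A$ is dense in $\C\cap L^p$; if $p=+\infty$, then every function in
$\C\cap L^\infty$ is the $P_\XC$-a.e.\ limit of a sequence in $\C\cap\ran A$
that is bounded in $L^\infty$.
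\item\label{a:comp}
$A(\dom G)\subset\C\cap\ran A\subset\overline{A(\dom G)}$, with the closure
taken in $L^p$.
\item
$(\lambda_n)_{n\geq1}$ lies in $\RPP$ and $\lambda_n\to0$. The functions
$\varepsilon_1,\varepsilon_2\colon\RPP\to[0,1]$ are such that
$\varepsilon=\varepsilon_1\varepsilon_2$ tends to $0$ at $0$. For every $n$ and
every realization of the sample, $u_n$ is an $\varepsilon(\lambda_n)$-minimizer
of the objective in \eqref{e:scheme}.
\end{enumerate}
\end{assumption}

\begin{theorem}
\label{t:main}
Suppose that Assumption~\ref{a:2} holds. Then the following hold:
\begin{enumerate}
\item\label{t:i}
For every $n$, let
$\rho_n\in\big[\psi_0^\natural((R(0)+1)/\lambda_n),+\infty\big[$. Suppose that
the sequence $(M_n)$ is given by one of the following rules:
\begin{itemize}
\item[\textup{(a)}] $M_n=\Lip(\ell;\varsigma\rho_n)$.
\item[\textup{(b)}] $1<p<+\infty$, $b$ is bounded, and $M_n=\rho_n^{\,p-1}$.
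\item[\textup{(c)}] $p=1$ and $M_n=1$.
\end{itemize}
Assume that $M_n\varepsilon_1(\lambda_n)\to0$, that
$\varepsilon_2(\lambda_n)=O(M_n/n^{1/q})$, and that, with $\alpha_n\equiv1$,
\begin{equation}
\label{e:cond}
(\forall\tau\in\RPP)\quad
M_n\,(\widehat\psi_{\rho_n})^\natural
\Big(\frac{\tau M_n\alpha_n}{\lambda_nn^{1/q}}\Big)\to0.
\end{equation}
Then $R(Au_n)\to\inf R(\C)$ in outer probability. If \eqref{e:cond} holds with
$\alpha_n=\log n$, the convergence takes place $\PO^*$-a.s.
\item\label{t:ii}
Suppose that $S=\Argmin_{\dom G}(R\circ A)\neq\varnothing$. Then $G$ has a
unique minimizer $u^\dagger$ on $S$, $Au^\dagger\in\C$, and
$R(Au^\dagger)=\inf R(\C)$. Assume further that
\begin{equation}
\label{e:cond2}
\varepsilon_1(\lambda_n)\to0,\qquad
\varepsilon_2(\lambda_n)/\lambda_n\to0,\qquad\text{and}\qquad
\lambda_nn^{1/q}\to+\infty.
\end{equation}
Then $\norm{u_n-u^\dagger}\to0$ and $R(Au_n)\to R(Au^\dagger)$ in outer
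probability. If also $\lambda_nn^{1/q}/\log n\to+\infty$, both convergences
take place $\PO^*$-a.s.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{r:compare}
Theorem~\ref{t:main} contains \cite[Theorem~4.4]{CSV}. Cases (a), (b), and (c)
of \ref{t:i} correspond to the first three items of that theorem, and
\ref{t:ii} is the fourth. The first item of \cite[Theorem~4.4]{CSV} assumes in
addition that $\ell(\cdot,\cdot,0)$ is bounded. Also, its first two items have
$\norm{\ell(\cdot,\cdot,0)}_\infty$ in place of $R(0)$ in the lower bound on
$\rho_n$. That requirement is more restrictive, since
$R(0)\leq\norm{\ell(\cdot,\cdot,0)}_\infty$ and $\psi_0^\natural$ is
increasing.
\end{remark}

\subsection{Proof of the main result}

We first identify the limit. This step is the standard approximation argument
of \cite[Propositions~4.14 and 4.15]{CSV}, and we claim no novelty for it.

\begin{proposition}
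\label{p:inf}
Suppose that Assumption~\ref{a:2} holds. Then $\inf R(A(\dom G))=\inf R(\C)$.
\end{proposition}

\begin{proof}
Suppose that $f_k\to f$ a.e.\ and that the functions $\abs{f_k}$ have a common
majorant in $L^p(P_\XC)$. Then $R(f_k)\to R(f)$ by \ref{a:loss} and dominated
convergence. Every sequence that converges in $L^p$ has a subsequence of this
kind, and $\ran A\subset L^\infty\subset L^p$. Hence \ref{a:comp} and
\ref{a:univ} give
\[
\inf R(A(\dom G))=\inf R(\C\cap\ran A)=\inf R(\C\cap L^p).
\]
This finishes the proof if $\C\subset L^p$. In the other case of \ref{a:adm},
fix $h\in\C\cap L^p$ and let $f\in\C$. The function $f_k$ that equals $f$ on
$\{\abs f\leq k\}$ and $h$ elsewhere belongs to $\C\cap L^p$. Since
$R(h)<+\infty$,
\[
R(f_k)\leq R(f)+\int_{\{\abs{f(x)}>k\}}\ell(x,y,h(x))\,P(\ud(x,y))\to R(f).
\]
Thus $\inf R(\C\cap L^p)=\inf R(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
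After discarding a $P_\XC$-null set, which almost surely contains none of the
$X_i$, we may assume that $\abs{(Au)(x)}\leq\varsigma\norm u$ for all $x$ and
$u$. Assumption~\ref{a:1} is satisfied with $\zeta_i=(X_i,Y_i)$ and
$\varphi_{(x,y)}(u)=\ell(x,y,(Au)(x))$, and
\begin{equation}
\label{e:lip}
\text{every $\varphi_z$ is $\varsigma\Lip(\ell;\varsigma\rho)$-Lipschitz on
$B(\rho)$.}
\end{equation}
In particular, $F=R\circ A$ is real-valued, convex, and continuous. Set
$\mu=\inf F(\dom G)$ and $\gamma_n=\varepsilon(\lambda_n)$. By
Proposition~\ref{p:inf}, $\mu=\inf R(\C)$. Since $u_n\in\dom G$, we have
$F(u_n)\geq\mu$.

\ref{t:i}:
There is nothing to prove if $\dom G=\{0\}$, so we exclude this case.
Lemma~\ref{l:tot}\ref{l:totii} and \eqref{e:nat} show that
\begin{equation}
\label{e:ball}
\lambda_nG(u)\leq R(0)+1\quad\Rightarrow\quad\norm u\leq\rho_n.
\end{equation}
Applied to a nonzero point of $\dom G$, this gives $\liminf\rho_n>0$.
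Consequently there exists $C\in\RPP$ such that, for $n$ large, every
$\varphi_z$ is $CM_n$-Lipschitz on $B(\rho_n)$. Indeed, this is \eqref{e:lip}
in case (a), and it follows from Lemma~\ref{l:lip} and the bound
$\varphi_z\leq b(z)+c\varsigma^p\norm\cdot^p$ in cases (b) and (c).

Let $v_n$ be a $(1/n)$-minimizer of $F+\lambda_nG$. For every $u\in\dom G$,
\[
F(v_n)+\lambda_nG(v_n)\leq F(u)+\lambda_nG(u)+1/n.
\]
Hence $F(v_n)\to\mu$ and, upon taking $u=0$, \eqref{e:ball} gives
$v_n\in B(\rho_n)$. Likewise, $\lambda_nG(u_n)\leq F_n(0)+\gamma_n$, so that
$u_n\in B(\rho_n)$ outside the event
\[
E_n'=\big[F_n(0)+\gamma_n>R(0)+1\big].
\]
By the strong law of large numbers, almost surely only finitely many of the
events $E_n'$ occur. In particular, $\PO(E_n')\to0$.

Now fix $\eta\in\RPP$, and set $t_n=\eta/M_n$ and
$\kappa_n=\lambda_n\psi_{\rho_n}(t_n)$. Let $\tau\in\RPP$. For $n$ large, the
expression in \eqref{e:cond} is less than $\eta$. By \eqref{e:nat}, this forces
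$\psi_{\rho_n}(t_n)/t_n>\tau M_n\alpha_n/(\lambda_nn^{1/q})$, that is,
$n^{1/q}\kappa_n>\tau\eta\alpha_n$. Therefore
\begin{equation}
\label{e:kappa}
n^{1/q}\kappa_n/\alpha_n\to+\infty.
\end{equation}
Since $\gamma_n=\varepsilon_1(\lambda_n)\varepsilon_2(\lambda_n)=o(n^{-1/q})$,
Proposition~\ref{p:loc} applies with $\theta=C\eta$ and $\delta_n=1/n$. Thus,
for $n$ large and outside $E_n\cup E_n'$,
\[
0\leq F(u_n)-\mu\leq F(v_n)-\mu+CM_n\norm{u_n-v_n}\leq3C\eta.
\]
As $\PO(E_n\cup E_n')\to0$ and $\eta$ is arbitrary, $F(u_n)\to\mu$ in outer
probability. If $\alpha_n=\log n$, then almost surely only finitely many of the
events $E_n\cup E_n'$ occur, and letting $\eta$ run through the numbers $1/k$
gives $\PO^*$-a.s.\ convergence.

\ref{t:ii}:
By Lemma~\ref{l:tik}, $u^\dagger$ exists, is unique, and is a
$\delta_n$-minimizer of $F+\lambda_nG$ with $\delta_n=o(\lambda_n)$. Moreover,
$Au^\dagger\in A(\dom G)\subset\C$ and $R(Au^\dagger)=\mu$. Fix $t\in\RPP$, set
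$\rho=\norm{u^\dagger}+2t$, and take $v_n\equiv u^\dagger$, $\rho_n\equiv\rho$,
and $t_n\equiv t$ in Proposition~\ref{p:loc}. The constant $\theta$ is supplied
by \eqref{e:lip}. Here $\kappa_n=\lambda_n\psi_\rho(t)$ with $\psi_\rho(t)>0$,
so \eqref{e:small} follows from \eqref{e:cond2}. The second alternative in
\eqref{e:loc} holds, and therefore $\norm{u_n-u^\dagger}<2t$ outside $E_n$.
Since $t$ is arbitrary, $u_n\to u^\dagger$ in outer probability, and
$\PO^*$-a.s.\ if $\lambda_nn^{1/q}/\log n\to+\infty$. The assertions on the
risk follow from the continuity of $F$.
\end{proof}

\begin{remark}
\label{r:more}
The proof gives somewhat more than was stated.
\begin{enumerate}
\item
The factorization of $\varepsilon$ plays no role. It suffices that
$\varepsilon(\lambda_n)=O(n^{-1/q})$ in Theorem~\ref{t:main}\ref{t:i}, and that
$\varepsilon(\lambda_n)=o(\lambda_n)$ in Theorem~\ref{t:main}\ref{t:ii}.
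\item
Since $n\kappa_n^2=n^{1-2/q}(n^{1/q}\kappa_n)^2$, the factor $\log n$ can be
replaced by $\sqrt{\log n}$ in both conditions for almost sure convergence. It
can be omitted when $q>2$.
\item
Theorem~\ref{t:main}\ref{t:i} uses neither the reflexivity of $\FF$ nor the
lower semicontinuity of $G$.
\end{enumerate}
\end{remark}

\begin{remark}
\label{r:stab}
The stability method of \cite{BE,SSSS,VMR} bounds the effect of replacing one
observation. It involves the modulus of $G$ at small scales but not the type of
$\FF^*$, and in its usual form it does not reach the threshold
\eqref{e:cond2}. For example, let $\FF$ be a Hilbert space, let the loss be
Lipschitz, and let $G=\norm\cdot^r$ with $r>2$. Stability bounds the expected
excess of the regularized risk by a multiple of $(\lambda_nn)^{-1/(r-1)}$. This
bound is $o(\lambda_n)$ only if $\lambda_nn^{1/r}\to+\infty$, whereas
\eqref{e:cond2} asks for $\lambda_nn^{1/2}\to+\infty$. In addition, almost sure
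statements call for tail bounds for stable algorithms, which are considerably
harder to prove than \eqref{e:mcd}; see \cite{NN} and its references.
\end{remark}

\appendix
\section{Appendix}

The three facts below are well known; see in particular \cite{BIZ} for total
convexity and \cite{Attouch} for Tikhonov regularization.

\subsection{Lipschitz continuity of convex functions}

\begin{lemma}
\label{l:lip}
Let $p\in[1,+\infty[$, let $(b,c)\in\RP^2$, and let $\varphi\colon\FF\to\RP$ be
a convex function such that $\varphi\leq b+c\norm\cdot^p$. Then, for every
$\rho\in\RPP$, $\varphi$ is Lipschitz on $B(\rho)$ with constant
$(b+c(3\rho)^p)/(2\rho)$, and with constant $c$ if $p=1$.
\end{lemma}

\begin{proof}
Let $u\neq v$ in $B(\rho)$, set $e=(u-v)/\norm{u-v}$, and let $s\geq2\rho$.
Then
\[
\frac{\varphi(u)-\varphi(v)}{\norm{u-v}}\leq\frac{\varphi(v+se)-\varphi(v)}s
\leq\frac{b+c(\rho+s)^p}s.
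\]
Take $s=2\rho$ or, if $p=1$, let $s\to+\infty$.
\end{proof}

\subsection{Totally convex functions}

\begin{lemma}
\label{l:tot}
Let $G\colon\FF\to[0,+\infty]$ be proper and convex. Then the following hold:
\begin{enumerate}
\item\label{l:toti}
If $u$ and $v$ are in $\dom G$ and $m=(u+v)/2\in B(\rho)$, then
$G(u)+G(v)\geq2G(m)+2\psi_\rho(\norm{u-v}/2)$.
\item\label{l:totii}
If $G(0)=0$, then $G(u)\geq\psi_0(\norm u)$ for every $u\in\FF$, and
$G(u)\geq\psi_0(1)\norm u$ whenever $\norm u\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:toti}:
Since $G$ is finite and convex on $[u,v]$, the numbers $G'(m;u-m)$ and
$G'(m;v-m)$ are real and their sum is nonnegative. Apply \eqref{e:psi} to the
pairs $(m,u)$ and $(m,v)$, and add.

\ref{l:totii}:
As $0$ minimizes $G$, we have $G'(0;u)\geq0$, and \eqref{e:psi} gives the first
bound. The second follows because $G(u)\geq\norm u\,G(u/\norm u)$ when
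$\norm u\geq1$.
\end{proof}

\subsection{Tikhonov regularization}

\begin{lemma}
\label{l:tik}
Let $\FF$ be reflexive and let $F\colon\FF\to\RR$ be convex and continuous. Let
$G\colon\FF\to[0,+\infty]$ be convex, lower semicontinuous, and totally convex
on bounded sets, with $G(0)=0$. Suppose that
$S=\Argmin_{\dom G}F\neq\varnothing$. Then $G$ has a unique minimizer
$u^\dagger$ on $S$ and, as $\lambda\downarrow0$,
\[
(F+\lambda G)(u^\dagger)-\inf(F+\lambda G)(\FF)=o(\lambda).
\]
\end{lemma}

\begin{proof}
Set $\mu=\inf F(\dom G)$. By Lemma~\ref{l:tot}\ref{l:totii}, the sublevel sets
of $G$ are bounded, hence weakly compact. Thus $G$ attains its infimum on the
closed convex set $\{F\leq\mu\}$, whose intersection with $\dom G$ is $S$.
Uniqueness follows from Lemma~\ref{l:tot}\ref{l:toti}. Now fix $\eta\in\RPP$
and consider the closed convex sets
\[
S_\lambda=\big\{u\in\dom G\;\big|\;
F(u)-\mu\leq\lambda\big(G(u^\dagger)-\eta-G(u)\big)\big\}.
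\]
Since $F\geq\mu$ on $\dom G$, they are contained in
$\{G\leq G(u^\dagger)-\eta\}$ and they decrease as $\lambda\downarrow0$. A
point common to all of them would lie in $S$, contradicting the minimality of
$G(u^\dagger)$. By weak compactness, $S_\lambda=\varnothing$ for $\lambda$
small enough, and then
$\inf(F+\lambda G)(\FF)\geq(F+\lambda G)(u^\dagger)-\lambda\eta$.
\end{proof}

\end{document}
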